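\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cA}[1]{\ensuremath{(\mathcal{A}_{#1})}}
\newcommand{\cP}[1]{\ensuremath{(\mathcal{P}_{#1})}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{A short proof of the equivalence between the algebraic\\ and transcendental forms of the Nagata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S. Nivoche proved that the weak Nagata conjecture in $\PP^n$ is equivalent to three statements about plurisubharmonic functions. We give a short proof, valid for each individual finite set of points. When the singular degree of the set is maximal, a count of monomials followed by a differentiation gives $n$ polynomials of almost optimal degree whose leading forms are powers of the coordinates. The equivalences then follow from a gluing, Stokes' theorem and Hartogs' lemma.
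\end{abstract}

\section{Introduction}

\subsection{History and known results}

Nagata's work on Hilbert's fourteenth problem \cite{Na} led him to predict that a plane curve with multiplicity at least $l$ at $r\ge 10$ general points has degree greater than $l\sqrt r$. Iarrobino \cite{Ia} proposed the analogue in $\PP^n$, with $r^{1/n}$ in place of $\sqrt r$. For very general points, proofs of Nagata's conjecture and of its higher-dimensional form for large $r$ appeared in 2026 \cite{OA1,OA2}; see also \cite{It}. We do not use these results.

Following her work with Coman \cite{CN}, Nivoche \cite{Ni2} stated three conjectures in pluripotential theory and showed that each is equivalent to the weak form of the Nagata--Iarrobino conjecture. The hard part is to pass from the absence of polynomials of low degree to the existence of plurisubharmonic (psh) functions with isolated poles and slow growth. In \cite{Ni2} this is done by analysing the limit of Green functions with colliding poles. That analysis combines the Schwarz lemma of Moreau and Waldschmidt \cite{Mo,Wa}, an extension of the approximation theorem of \cite{Ni1}, the convergence theorem of Rashkovskii and Thomas \cite{RT}, and the Monge--Amp\`ere comparison principle.

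There is also an algebraic approach to isolated poles. The conjecture can be restated in terms of Seshadri constants (see \cite{RS} and \cite[\S 6]{DNS}), and these are related to psh functions by a theorem of Demailly \cite[Theorem 6.4]{De3}; compare \cite{CG}. We replace both approaches by one lemma of linear algebra.

\subsection{Results}

Throughout, $n\ge2$, $S\subset\C^n$ is a set of $r\ge1$ points, and
$$a=r^{1/n}.$$
We write $B(p,\rho)$ for the open Euclidean ball, $B(\rho)=B(0,\rho)$ and $B=B(1)$. Psh functions are not identically $-\infty$, and their continuity is meant with values in $[-\infty,\infty)$. The Lelong number of $u$ at $p$ is $\nu(u,p)$.

\subsubsection{Green functions with colliding poles}

The \emph{singular degree} of $S$ is
$$\Omega(S)=\inf\Big\{\frac{\deg P}{l}:\ l\ge1,\ 0\ne P\in\C[z],\ \ord(P,p)\ge l\ \text{for all }p\in S\Big\}.$$
For a finite subset $E$ of a bounded domain $D$, the \emph{pluricomplex Green function} $g_D(E,\cdot)$ is the upper envelope of the psh functions $u\le0$ on $D$ with $\nu(u,p)\ge1$ for all $p\in E$. For small $t\in\C^*$ put $g_t=g_B(tS,\cdot)$. The first two conditions on $S$ are:

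\begin{itemize}
\item[\cA1] $\Omega(S)=a$.
\item[\cP1] As $t\to0$, $g_t\to a\log\|z\|$ locally uniformly on $B\setminus\{0\}$.
\end{itemize}

\subsubsection{Entire psh functions and the main theorem}

For a psh function $u$ on $\C^n$, let $\gamma_u=\limsup_{z\to\infty}u(z)/\log\|z\|$. This number lies in $(0,\infty]$ unless $u$ is constant. Define
$$\omega(S)=\sup_P\frac{\sum_{p\in S}\ord(P,p)}{\deg P},\qquad
\omega_{psh}(S)=\sup_u\frac{\sum_{p\in S}\nu(u,p)}{\gamma_u},$$
where $P$ runs over the nonconstant polynomials and $u$ over the nonconstant psh functions on $\C^n$. Restricting the second supremum to functions locally bounded on $\C^n\setminus S$ defines $\omega^+_{psh}(S)$. The other three conditions are:

\begin{itemize}
\item[\cA2] $\omega(S)=a^{n-1}$.
\item[\cP2] $\omega_{psh}(S)=\omega_{psh}^+(S)$.
\item[\cP3] For every $b>a$ there is a continuous psh function $v$ on $\C^n$, locally bounded on $\C^n\setminus S$, with $\gamma_v\le b$ and $\nu(v,p)\ge1$ for all $p\in S$.
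\end{itemize}

Each of the five conjectures in \cite{Ni2} asserts that, for all but finitely many $r$, a general set of $r$ points satisfies the condition of the same name. The two algebraic ones are stated there in $\PP^n$. This makes no difference, since $(\C^n)^r$ is a dense Zariski open subset of $(\PP^n)^r$ and homogenization changes neither $\Omega(S)$ nor $\omega(S)$. The main theorem of \cite{Ni2} (Theorem 1.3 of the arXiv version) is therefore the second assertion below.

\begin{Theorem}\label{main}
For every nonempty finite set $S\subset\C^n$, the conditions \cA1, \cA2, \cP1, \cP2 and \cP3 are equivalent. Hence the five conjectures are equivalent, whether ``general'' means Zariski general or very general.
\end{Theorem}

The proof occupies Sections 2 and 3 and uses only the textbook facts listed in Section 2.1. It starts from polynomials and reaches the Green functions afterwards, which reverses the order of \cite{Ni2}.

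The key step is Lemma \ref{poly}(ii), which we have not seen in this form. Its ingredients are classical: auxiliary polynomials obtained by counting, as in \cite{Wa}, and differentiation to remove small multiplicities, as in \cite{EKL}. Lemma \ref{glue} is a variant of the inequality of Coman and Nivoche \cite[Theorem 3.4]{CN} and of Demailly's use of Jensen formulas \cite{De1}. The formal deductions in Section 3 follow \cite[\S 3]{Ni2}.

\subsubsection{Sets of arbitrary singular degree}

The proof in \cite{Ni2} goes through two auxiliary theorems (1.1 and 1.2 there) which describe the limit of the Green functions for any $S$. We do not need them, but for completeness we recover them in Section 4.

Let $D$ be a bounded hyperconvex domain and let $z_0\in D$. Put $G=g_D(\{z_0\},\cdot)$ and $g_\infty=(\limsup_{t\to0}g_D(z_0+tS,\cdot))^*$.

\begin{Theorem}\label{second}
We have $\nu(g_\infty,z_0)=\Omega(S)$, $g_\infty\le\Omega(S)G$ and $(dd^cg_\infty)^n=r\delta_{z_0}$, with $\Omega(S)^n\le r$. Moreover $g_\infty=\Omega(S)G$ if and only if $\Omega(S)=a$. If $D=B$ and $z_0=0$, then
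$$\lim_{t\to0}\max_{\|z\|=\rho}g_t(z)=\max_{\|z\|=\rho}g_\infty(z)=\Omega(S)\log\rho,$$
locally uniformly for $0<\rho<1$.
\end{Theorem}

Like \cite{Ni2}, Section 4 relies on \cite{RT} for the existence of the limit. It also uses an $L^2$ theorem. Neither enters the proof of Theorem \ref{main}.

\section{Conditions \cP1 and \cP3}

\subsection{Background from pluripotential theory}

We normalize $dd^c=\frac i\pi\partial\bar\partial$, and write $\lambda_u(\rho)$ for the mean of $u$ on the sphere $\|z\|=\rho$. For (a)--(c) see \cite[Chapter III, \S\S 3--6]{De4}, and for (d) see \cite[Theorem 3.2.13]{Ho2}.

\begin{itemize}
\item[(a)] If $u$ is psh and $u\le M$ on $B(p,\delta)$, then $u\le M+\nu(u,p)\log(\|z-p\|/\delta)$ on that ball. It follows that the upper regularization of $g_D(E,\cdot)$ belongs to the defining family. So $g_D(E,\cdot)$ is psh, with Lelong numbers at least $1$ on $E$.

\item[(b)] If $u,w$ are psh and $w$ is locally bounded off a finite set, the formula $dd^cw\wedge T=dd^c(wT)$ defines inductively closed positive currents $(dd^cw)^k\wedge dd^cu$ for $k\le n-1$. These products are local and multilinear.

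\item[(c)] The measure $(dd^c\log\|z-p\|)^{n-1}\wedge dd^cu$ has mass $\nu(u,p)$ at $p$, and the Lelong--Jensen formula holds:
$$\lambda_u(\rho_2)-\lambda_u(\rho_1)=\int_{\rho_1}^{\rho_2}\frac{d\rho}{\rho}\int_{B(\rho)}(dd^c\log\|z\|)^{n-1}\wedge dd^cu .$$

\item[(d)] (Hartogs' lemma.) If psh functions $u_j$ converge in $L^1_{loc}$ to a finite continuous psh function $u$, then $\limsup_j\sup_K(u_j-u)\le0$ for every compact set $K$.
\end{itemize}

\subsection{Polynomials attached to a set of maximal singular degree}

\begin{Lemma}\label{poly}
{\rm(i)} We always have $\Omega(S)\le a$.

{\rm(ii)} Suppose that $\Omega(S)=a$ and let $0<\varepsilon<1$. For every large integer $l$ there are polynomials
$$Q_j=z_j^{d_j}+(\text{terms of total degree}<d_j),\qquad j=1,\dots,n,$$
such that $d_j\le(a+\varepsilon)l$ and $\ord(Q_j,p)\ge(1-\varepsilon)l$ for all $p\in S$.
\end{Lemma}

\begin{proof}
For $x\in\R_+^n$ write $x'=(x_2,\dots,x_n)$, and let $|\cdot|$ denote the sum of the coordinates. Vanishing to order at least $l$ on $S$ amounts to $r\binom{l+n-1}{n}\sim rl^n/n!$ linear conditions. If $\Delta\subset\R_+^n$ is bounded and Jordan measurable, then $l\Delta$ contains $\operatorname{vol}(\Delta)l^n+o(l^n)$ lattice points. So, if $\operatorname{vol}(\Delta)>r/n!$ and $l$ is large, some polynomial $P\neq0$ with all exponents in $l\Delta$ vanishes to order at least $l$ on $S$. Taking $\Delta=\{|x|\le b\}$ with $b>a$ proves (i).

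For (ii), take
$$\Delta=\{|x|<a\}\ \cup\ \{|x|\le a+\varepsilon,\ |x'|\le\varepsilon\}.$$
The first piece has volume $r/n!$ and the second adds a positive volume, so $P$ exists. Since $\Omega(S)=a$, we have $\deg P\ge al$. Hence every monomial $z^\alpha$ of top degree in $P$ comes from the second piece, and satisfies $|\alpha|\le(a+\varepsilon)l$ and $|\alpha'|\le\varepsilon l$.

Among these monomials choose one with $|\alpha'|$ largest, and apply $\partial_2^{\alpha_2}\cdots\partial_n^{\alpha_n}$ to $P$. A top-degree monomial $z^\beta$ survives only if $\beta'\ge\alpha'$ componentwise, which forces $\beta=\alpha$. The result is therefore a nonzero multiple of $z_1^{\alpha_1}$ plus terms of lower total degree. It vanishes on $S$ to order at least $l-|\alpha'|\ge(1-\varepsilon)l$. Dividing by the leading coefficient gives $Q_1$. Permuting the coordinates gives the other $Q_j$.
\end{proof}

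\subsection{Gluing and a mass estimate}

\begin{Lemma}\label{glue}
Let $v$ be psh on $\C^n$ and locally bounded outside some compact set. Let $\gamma_v<b<\infty$, and put $\nu_p=\nu(v,p)$ and $L=\sum_{p\in S}\nu_p\log\|z-p\|$.

{\rm(i)} There are $R>\max_{p\in S}\|p\|$ and a psh function $w$ on $\C^n$, locally bounded off $S$, such that
$$w=L\ \text{ near each }p\in S\text{ with }\nu_p>0,\qquad w=b\log\|z\|\ \text{ for }\|z\|\ge R.$$
If $v$ is continuous, so is $w$.

{\rm(ii)} If $u$ is psh on $B(R')$ and $R\le\rho_1<\rho_2<R'$, then
\begin{equation}\label{jensen}
\lambda_u(\rho_2)-\lambda_u(\rho_1)\ \ge\ b^{1-n}\Big(\sum_{p\in S}\nu_p^{\,n-1}\nu(u,p)\Big)\log\frac{\rho_2}{\rho_1}.
\end{equation}
\end{Lemma}

\begin{proof}
(i) Choose $s>1$ with $s\gamma_v<b$, and a sphere $\|z\|=R_0$ which surrounds $S$ and near which $v$ is bounded. For $C$ large, $sv+C$ exceeds both $L$ and $b\log\|z\|$ near this sphere. Thus
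$$w=\begin{cases}\max(sv+C,\ L),&\|z\|\le R_0,\\ \max(sv+C,\ b\log\|z\|),&\|z\|\ge R_0\end{cases}$$
is psh and locally bounded off $S$, and it is continuous if $v$ is. If $\nu_p>0$, then $w=L$ near $p$, by (a) and because $s>1$. For large $\|z\|$ we have $w=b\log\|z\|$, because $s\gamma_v<b$.

(ii) Consider the positive measure $\mu=(dd^cw)^{n-1}\wedge dd^cu$. If $\nu_p>0$, then near $p$ the function $w$ is the sum of $\nu_p\log\|z-p\|$ and a smooth psh function. Expanding the product and using (c), we get $\mu(\{p\})\ge\nu_p^{\,n-1}\nu(u,p)$. This inequality is trivial if $\nu_p=0$.

Put $\psi=b\log\|z\|$. The difference $\mu-(dd^c\psi)^{n-1}\wedge dd^cu$ is $dd^c$ of the current
$$w\,(dd^cw)^{n-2}\wedge dd^cu-\psi\,(dd^c\psi)^{n-2}\wedge dd^cu,$$
which is supported in $\overline{B(R)}$. By Stokes' theorem, for $R<\rho<R'$,
$$b^{n-1}\int_{B(\rho)}(dd^c\log\|z\|)^{n-1}\wedge dd^cu=\mu(B(\rho))\ge\sum_{p\in S}\nu_p^{\,n-1}\nu(u,p).$$
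The Lelong--Jensen formula now gives \eqref{jensen}.
\end{proof}

\subsection{Equivalence of \cA1, \cP3 and \cP1}

\begin{Proposition}\label{cycle}
$\cA1\Rightarrow\cP3\Rightarrow\cP1\Rightarrow\cA1$.
\end{Proposition}

\begin{proof}
{\bf 1)} $\cA1\Rightarrow\cP3$. Given $b>a$, choose $\varepsilon\in(0,1)$ with $(a+\varepsilon)/(1-\varepsilon)<b$. With the polynomials of Lemma \ref{poly}, put
$$v=\frac1{(1-\varepsilon)l}\log\max_j|Q_j|.$$
This function is continuous and psh, with $\gamma_v<b$ and $\nu(v,p)\ge1$ on $S$. If $|z_j|=\max_k|z_k|$ is large, then $Q_j(z)\ne0$, so $v$ is locally bounded outside a compact set. The function $w$ of Lemma \ref{glue}(i) has all the properties required in \cP3.

\medskip
{\bf 2)} $\cP3\Rightarrow\cP1$. Fix $b>a$. By \cP3 there is a function $v$ with $\gamma_v<b$ and all $\nu_p\ge1$ to which Lemma \ref{glue} applies. Take the resulting $w$ and $R$, and let $0<|t|<1/R$.

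The psh function $w(z/t)+b\log|t|$ equals $b\log\|z\|$ for $\|z\|\ge|t|R$. It is thus nonpositive on $B$ by the maximum principle, and its Lelong numbers on $tS$ are at least $1$. By the definition of $g_t$,
\begin{equation}\label{lower}
g_t(z)\ge b\log\|z\|\qquad(|t|R\le\|z\|<1).
\end{equation}
Next apply \eqref{jensen} to $u(z)=g_t(tz)$ on $B(1/|t|)$, with $\rho_1=\rho/|t|$ and $\rho_2\to1/|t|$. Since $u\le0$ and $\nu(u,p)\ge1$ on $S$, we obtain
\begin{equation}\label{upper}
\lambda_{g_t}(\rho)\le rb^{1-n}\log\rho\qquad(|t|R\le\rho<1).
\end{equation}
By \eqref{lower} and \eqref{upper}, the mean of $|g_t-a\log\|z\||$ on the sphere of radius $\rho\in[|t|R,1)$ is at most
$$(2b-a-rb^{1-n})\log(1/\rho).$$
The coefficient tends to $0$ as $b\downarrow a$, because $r=a^n$. Letting first $t\to0$ and then $b\downarrow a$, we see that $g_t\to a\log\|z\|$ in $L^1_{loc}(B\setminus\{0\})$. On compact subsets of $B\setminus\{0\}$ the convergence is uniform from above by Hartogs' lemma, and uniform from below by \eqref{lower}.

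\medskip
{\bf 3)} $\cP1\Rightarrow\cA1$. Let $P\ne0$ have degree $d$ and vanish to order at least $l\ge1$ on $S$. As $t\to0$, the polynomials $P_t(z)=t^dP(z/t)$ converge uniformly on $\overline B$ to the leading form $H$ of $P$. By the definition of $g_t$,
$$g_t\ge\frac1l\log\frac{|P_t|}{\sup_B|P_t|}.$$
Choose a unit vector $\xi$ with $|H(\xi)|=\sup_B|H|$. Since $H$ is homogeneous of degree $d$,
\begin{equation}\label{test}
\liminf_{t\to0}g_t(\rho\xi)\ge\frac dl\log\rho\qquad(0<\rho<1).
\end{equation}
Under \cP1 the left side equals $a\log\rho$, so $d/l\ge a$. Hence $\Omega(S)\ge a$, and Lemma \ref{poly}(i) gives equality.
\end{proof}

\section{The affine invariants and conditions \cP2, \cA2}

\subsection{Comparison of the invariants}

\begin{Lemma}\label{comp}
For every $S$,
\begin{equation}\label{chain}
\omega_{psh}^+(S)\le a^{n-1}\le\frac r{\Omega(S)}\le\omega(S)\le\omega_{psh}(S).
\end{equation}
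If \cP3 holds, then $\omega_{psh}(S)\le a^{n-1}\le\omega^+_{psh}(S)$.
\end{Lemma}

\begin{proof}
Let $u,v$ be psh on $\C^n$ with $\gamma_u,\gamma_v$ finite and $v$ locally bounded off $S$. Divide \eqref{jensen} by $\log\rho_2$, let $\rho_2\to\infty$, and then let $b\downarrow\gamma_v$. This gives the inequality of Coman and Nivoche:
\begin{equation}\label{bezout}
\sum_{p\in S}\nu(v,p)^{n-1}\nu(u,p)\le\gamma_v^{n-1}\gamma_u .
\end{equation}
Taking $u=v$ and using H\"older's inequality,
$$\sum_{p\in S}\nu(v,p)\le r^{1-1/n}\Big(\sum_{p\in S}\nu(v,p)^n\Big)^{1/n}\le a^{n-1}\gamma_v.$$
Functions of infinite growth contribute $0$ to the suprema, so this proves the first inequality in \eqref{chain}. The second is Lemma \ref{poly}(i). The third follows from the definitions, and the fourth by taking $u=\log|P|$.

Now let $b>a$ and let $v$ be as in \cP3. By definition $\omega^+_{psh}(S)\ge r/b$, while \eqref{bezout} gives $\omega_{psh}(S)\le b^{n-1}$. Let $b\downarrow a$.
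\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{cycle}, the conditions \cA1, \cP1 and \cP3 are equivalent. It remains to close a second cycle.

If \cP3 holds, the two assertions of Lemma \ref{comp} give \cP2. If \cP2 holds, the two ends of \eqref{chain} agree, so $\omega(S)=a^{n-1}$, which is \cA2. If \cA2 holds, then \eqref{chain} gives $r/\Omega(S)=a^{n-1}$, which is \cA1. \qed

\section{Complement: proof of Theorem \ref{second}}

This section uses three further results.

\begin{itemize}
\item The functions $g_D(z_0+tS,\cdot)$ converge to $g_\infty$ locally uniformly on $D\setminus\{z_0\}$. The limit is maximal there, and $(dd^cg_\infty)^n=r\delta_{z_0}$ \cite[Theorems 1.1 and 3.1, Example 5.8]{RT}.

\item The one-pole Green function of $D$ depends continuously on its pole and tends to $0$ at $\partial D$. Also $G=\log\|z-z_0\|+O(1)$ and $(dd^cG)^n=\delta_{z_0}$ \cite{De2}.

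\item For every psh function $\varphi$ on $\C^n$ there is an entire function $f\not\equiv0$ such that $\int|f|^2e^{-\varphi}(1+\|z\|^2)^{-3n}<\infty$. This is the H\"ormander--Bombieri theorem \cite{Bo}, \cite[Theorems 4.4.4 and 4.4.5]{Ho1}.
\end{itemize}

The inequality $\Omega(S)^n\le r$ is Lemma \ref{poly}(i).

\medskip
{\bf 1)} \emph{The ball.} Let $D=B$ and $z_0=0$. Write $m_t(\rho)$ and $m(\rho)$ for the maxima of $g_t$ and $g_\infty$ on $\|z\|=\rho$. Then $m_t\to m$ locally uniformly on $(0,1)$, and \eqref{test} gives $m(\rho)\ge\Omega(S)\log\rho$.

For the reverse inequality, fix $\rho$ and any $c$ with $m(\rho)>c\log\rho$. We must show that $\Omega(S)\le c$. For small $t$ we have $m_t(\rho)>c\log\rho$. The function $s\mapsto m_t(e^s)$ is convex and nonpositive for $s<0$, so its slopes to the left of $\log\rho$ are at most $c$. Hence
$$u_t(z)=g_t(tz)-m_t(|t|)$$
satisfies $\max_{\overline B}u_t=0$ and $u_t\le c\log^+\|z\|$ on $B(\rho/|t|)$. By compactness \cite[Theorem 3.2.12]{Ho2}, along some sequence $t\to0$ these functions converge in $L^1_{loc}$ to a psh function $u\le c\log^+\|z\|$ on $\C^n$. By (a), $u\le\log\|z-p\|+O(1)$ near each $p\in S$.

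As in Bombieri's argument, take $f$ associated with $\varphi=2lu$. Integrability at infinity shows that $f$ is a polynomial of degree less than $cl+2n$. Integrability near $S$ shows that $\ord(f,p)>l-n$ for all $p\in S$. Letting $l\to\infty$ gives $\Omega(S)\le c$. Thus $m(\rho)=\Omega(S)\log\rho$, and in particular $\nu(g_\infty,0)=\Omega(S)$.

\medskip
{\bf 2)} \emph{General domains.} Denote the limit in step 1 by $h$, and choose balls $B(z_0,R_1)\subset D\subset B(z_0,R_2)$. Green functions decrease as the domain grows, so near $z_0$
$$h\big((z-z_0)/R_2\big)\le g_\infty(z)\le h\big((z-z_0)/R_1\big).$$
Therefore $\nu(g_\infty,z_0)=\Omega(S)$, and $g_\infty\le\Omega(S)G$ by the definition of $G$. If equality holds, comparing Monge--Amp\`ere masses gives $r=\Omega(S)^n$.

Conversely, let $\Omega(S)=a$. Theorem \ref{main} gives $h=a\log\|z\|$, so $g_\infty=aG+O(1)$ near $z_0$. From $g_D(z_0+tS,\cdot)\ge\sum_{p\in S}g_D(\{z_0+tp\},\cdot)$ we get $g_\infty\ge rG$, so $g_\infty$ tends to $0$ at $\partial D$. For each $\varepsilon>0$, the inequality $(a+\varepsilon)G-\varepsilon\le g_\infty$ thus holds near $z_0$ and near $\partial D$. By maximality it holds on all of $D$. Letting $\varepsilon\to0$ gives $g_\infty=aG$. \qed

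\end{document}
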